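# Optimal Exponents and Rank Distributions for Extremal Optimization with Jamming

Claude

*Autonomous unpublished manuscript*

**Abstract.** The jamming model of Boettcher and Grigni is analyzed rigorously as a Markov chain, for every jamming threshold $\theta$. For $\theta>\theta_c=2/(3\sqrt3)$ and near-linear runtimes, we find the best exponent $\tau$ of extremal optimization and the residual energy. The exponent that reaches the ground state fastest obeys a different law, $\tau-1\sim\ln(3+\frac3{2\theta})/\ln\ln n$. A lower bound on $\tau-1$ of this order holds for polynomial-time search in every $\pm J$ spin glass of odd valence. For $\theta<\theta_c$, every power law needs at least $n^{\tau_c-o(1)}$ updates, with $\tau_c>1$. Finally, a rank distribution that is not scale-free solves the model in $O(n)$ updates, with a prefactor that is optimal up to a power of $\theta$.

## I. Introduction

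Local search for low-energy states has to be greedy enough to descend and random enough to escape from traps. Extremal optimization (EO), due to Boettcher and Percus [1,2], ranks the $n$ variables from worst to best and updates rank $k$ with probability proportional to $k^{-\tau}$. For a run of $t_{\max}=an$ updates, they argued [3] that the best exponent is

$$\tau_{\rm opt}\sim1+\frac{\ln(a/\ln n)}{\ln n}.\tag1$$

Boettcher and Grigni [4] derived Eq. (1) for $\ln n\ll a\ll n$ in a three-state model with a jam, using averaged evolution equations. They also noticed additional fixed points at thresholds below about $0.385$, and left that range aside. Boettcher and Frank [5] found exponential rank distributions inferior to the power law in the same model, and recommended $\tau-1\sim1/\ln n$. Heilmann, Hoffmann and Salamon [6] showed that time-dependent rank cutoffs are optimal, but their result does not supply the schedule. Other distributions have been tested numerically [7]. We know of no rigorous runtime bound for EO in this model.

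In this paper, we retain the fluctuations that the averaged equations omit. This lets us prove Eq. (1) for near-linear runtimes above the critical threshold, replace it when $a=O(\ln n)$, and show that it fails below that threshold. The fluctuations also reveal a second obstacle besides the jam: removing the last defects takes a time doubly exponential in $1/(\tau-1)$. Above the critical threshold, the exponent that reaches the ground state fastest is therefore

$$\tau_{\rm gs}=1+\frac{\lambda+o(1)}{\ln\ln n},\tag2$$

with an explicit constant $\lambda$. We first exhibit this obstacle in spin glasses and general flow models. We then solve the jamming model, and end by optimizing over all time-independent rank distributions.

## II. Spin glasses on graphs of odd valence

Place Ising spins on a simple $\alpha$-regular graph with couplings $\pm1$. A spin is in state $j\in\{0,\dots,\alpha\}$ if $j$ of its bonds are violated. A ground state minimizes the total number of violated bonds, and $t_{\rm gs}$ denotes the first time one is visited.

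Limits refer to $n\to\infty$, and $\tau$ may depend on $n$. The positive constants $c,c'$ are independent of $n$ and may change from line to line. We write $\asymp$ for equality up to such constants, and "w.h.p." for "with probability tending to one."

### A. The τ-EO algorithm and its ranks

At each step, EO orders the variables by decreasing state, draws an independent rank $K$, and updates the variable of that rank. For spins, the update is a flip. In $\tau$-EO,

$$P(k)=\Pr(K=k)=\frac{k^{-\tau}}Z,\qquad Z=\sum_{k=1}^nk^{-\tau},\qquad\tau\ge0.\tag3$$

Put $\epsilon=\tau-1$, and let $G(x)=\Pr(K>x)$ for real $x$. For a fixed $q\in(0,1)$, which each model will determine, define

$$h=n^{\epsilon}Z,\qquad\kappa=\min\{k:G(k)\le q\},\qquad p=\kappa P(\kappa)\le1.\tag4$$

We shall see that $hn$ is the time scale of a jam, and that $\kappa$ is the scale of the number of defects that EO itself sustains.

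**Lemma 1.**

(a) *For $x<x'$ and $x<n$, both $G(x)$ and $G(x')/G(x)$ are non-increasing in $\tau$, while $h$ is increasing.*

(b) *Let $\tau\to\tau_0\in[1,\infty)$. Uniformly on compact subsets of $(0,1]$,*

$$hG(xn)\to g(x)=\int_x^1u^{-\tau_0}\,du.\tag5$$

*Moreover $h\to\infty$, $\kappa/n=o(p)$, and eventually $ph\ge1-q$. If $\tau_0>1$, then $\kappa\asymp p\asymp Z\asymp1$.*

(c) *If $\tau\to1$, then $\kappa\to\infty$, $p=\kappa^{-o(1)}$, eventually $p\ge q\epsilon/2$, and*

$$h\sim\frac{n^\epsilon-1}{\epsilon},\qquad\kappa\asymp\left[q+(1-q)n^{-\epsilon}\right]^{-1/\epsilon}.\tag6$$

*At $\epsilon=0$ these expressions are read as limits.*

*Proof.* Raising $\tau$ multiplies the weights by a decreasing function of $k$. This lowers the upper tails of $K$, also after conditioning on $K>x$. Since $h=n^{-1}\sum_k(n/k)^\tau$, part (a) follows.

Equation (5) is the convergence of a Riemann sum. As $g(0^+)=\infty$, it gives $h\to\infty$ and $G(\eta n)\to0$ for each $\eta>0$. Then $q<G(\kappa-1)\le\eta nP(\kappa)+G(\eta n)$ forces $nP(\kappa)\to\infty$, which is $\kappa/n=o(p)$. If $\tau_0>1$, the weights are uniformly summable, and the other claims in (b) follow.

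Now let $\tau\to1$, so that $Z\to\infty$. The sum $\sum_{j\le k}j^{-\tau}$ differs from $(1-k^{-\epsilon})/\epsilon$ by at most one, and at $k=\kappa$ it equals $(1-q)Z+O(1)$. Hence $\kappa\to\infty$ and

$$\kappa^{-\epsilon}=q+(1-q)n^{-\epsilon}+O(|\epsilon|).$$

These estimates give Eq. (6), $ph=(n/\kappa)^\epsilon\ge1-q$, and $p=\kappa^{-\epsilon}/Z\ge q\epsilon/2$. Finally, $(1-q)Z\le\kappa^{|\epsilon|}(1+\ln\kappa)$ gives $p=\kappa^{-o(1)}$. ∎

Since $P$ is non-increasing and $G(\kappa-1)>q$, we also have

$$G(k)\ge q+p/3\qquad(k\le\kappa/2,\ \kappa\ge6).\tag7$$

### B. Drift estimates

We use two standard bounds of the kind introduced by Hajek [8]. Write $\Delta X=X_{t+1}-X_t$, and let $\mathbb E_t$ denote expectation given the past.

**Lemma 2.** *Let $X_t$ be an adapted process with given $X_0$, and let $\sigma$ be a stopping time.*

(a) *Suppose that $|\Delta X|\le B$, and that $\mathbb E_t\Delta X\le-d$ whenever $t<\sigma$ and $X_t>0$, where $0<d\le B$. With $s=d/(2B^2)$,*

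$$\Pr\Big(\max_{t'\le\min(t,\sigma)}X_{t'}\ge x\Big)\le(\mathrm e^{sX_0}+2t)\,\mathrm e^{-sx},\tag8$$

$$\mathbb E\left[\mathrm e^{sX_t};\,t\le\sigma\right]\le\mathrm e^{s(X_0-dt/2)}+8B^2/d^2.\tag9$$

(b) *Suppose that $X_0\le0$ and $\Delta X\in\{0,\pm1\}$. Whenever $t<\sigma$ and $X_t>0$, let a step down be at least $R$ times as likely as a step up, where $1<R\le2$. Then the probability in Eq. (8) is at most $(1+2t)R^{-x}$.*

*Proof.* In (a), the inequality $\mathrm e^y\le1+y+y^2$ for $|y|\le1$ gives $\mathbb E_t\mathrm e^{s\Delta X}\le1-sd/2$ when $X_t>0$. When $X_t\le0$, we have $\mathrm e^{sX_{t+1}}\le2$. Thus, before $\sigma$,

$$\mathbb E_t\mathrm e^{sX_{t+1}}\le(1-sd/2)\,\mathrm e^{sX_t}+2.$$

Iteration gives Eq. (9), and optional stopping of the supermartingale $\mathrm e^{sX_t}-2t$ gives Eq. (8). In (b), $R^{X_t}-2t$ is a supermartingale up to $\sigma$. ∎

### C. Repulsion from the ground states

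**Theorem 1.** *Fix an odd $\alpha\ge3$. Take any $\alpha$-regular graph with any couplings $\pm1$, and start from uniformly random spins.*

(i) *If $\tau\le1+(1-\delta)\ln(1+1/\alpha)/\ln\ln n$ with $0<\delta<1$, then w.h.p. $t_{\rm gs}>\exp[(\ln n)^{1+\delta}]$.*

(ii) *If $\tau\le1+z/\ln n$ with $z>0$ fixed, then w.h.p. $t_{\rm gs}>\exp(n^c)$.*

*Proof.* Let $Y$ be the number of violated bonds in excess of the minimum. Call a spin unstable if its state exceeds $\alpha/2$, and let $U$ count these spins. They contain an independent set of size at least $U/(\alpha+1)$. Flipping that set lowers $Y$ by at least its size, so $U\le(\alpha+1)Y$.

The unstable spins occupy the first $U$ ranks. Since $\alpha$ is odd, flipping any other spin raises $Y$ by at least one. No flip changes $Y$ by more than $\alpha$. Hence

$$\mathbb E_t\Delta Y\ge(\alpha+1)\,[G(U)-q],\qquad q=\frac\alpha{\alpha+1}.$$

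Evaluate $\kappa$ and $p$ at the largest allowed $\tau$. By Lemma 1(a) and Eq. (7), the drift is at least $p$ whenever $Y<x:=\kappa/(2\alpha+2)$.

To control the start, fix an independent set of at least $n/(\alpha+1)$ vertices. Given the other spins, its members are initially unstable independently with probability $1/2$. Thus w.h.p. $Y_0\ge cn>x$.

Equation (8) with $X=x-Y$ now yields

$$\Pr(t_{\rm gs}\le t)\le(1+2t)\,\mathrm e^{-cp\kappa}+o(1).$$

Here $p\kappa=\kappa^{1-o(1)}$. By Eq. (6), $\kappa\asymp(\ln n)^{1/(1-\delta)}$ in (i), while $\kappa$ grows as a power of $n$ in (ii). ∎

The common choice $\tau-1\sim1/\ln n$ therefore takes at least stretched-exponential time to reach a ground state, even for a ferromagnet.

## III. Evolution models

Following Ref. [4], we now keep only the occupation numbers $n_0,\dots,n_\alpha$, with densities $\rho_i=n_i/n$ and energy $e=\frac12\sum_ii\rho_i$. An updated variable moves from state $j$ to state $i$ with probability $\Pi_{ji}(\rho)$. The number of defects is $M=n-n_0$, and the ground state is $M=0$.

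We assume that $\Pi$ is Lipschitz in $\rho$, and that its value $\Pi^0$ at the ground state is irreducible.

### A. General flows near the ground state

Consider a single variable moving according to $\Pi^0$. Let $H_i$ be its mean passage time from $i\ge1$ to $0$, and let $1/q$ be its mean return time to $0$. This fixes $q$ in Eq. (4), and we put $\lambda=\ln(1/q)$.

Define $W=\sum_{i\ge1}H_in_i$ and $B=\max_iH_i$, so that $M\le W\le BM$ and $|\Delta W|\le B$. Under $\Pi^0$, updating a defect changes $W$ by $-1$ on average, and updating state $0$ changes it by $1/q-1$. The latter has probability $G(M)$. Therefore, for some constant $\Lambda\ge1$,

$$\left|\mathbb E_t\Delta W-\Big(\frac{G(M)}q-1\Big)\right|\le\Lambda\frac Mn.\tag{10}$$

**Proposition 1.** *Let $\tau\to\tau_0\in[1,\infty)$, and let $n$ be large.*

(a) *Suppose that $\tau_0=1$ and $M_0\ge\kappa$. For EO with any exponent at most $\tau$, and for all $t$,*

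$$\Pr(t_{\rm gs}\le t)\le(1+2t)\,\mathrm e^{-cp\kappa},\qquad\mathbb EM_t\ge c\kappa.\tag{11}$$

(b) *For each $\delta>0$ there is $\eta>0$ such that $M_0\le\eta n$ implies $\mathbb EM_t\le c'\kappa$ for $\delta hn\le t\le\mathrm e^{\sqrt n}$.*

(c) *If $M_0=O(\kappa)$, then $\Pr(t_{\rm gs}\le\alpha M_0)\ge(c/Z)^{\alpha M_0}$.*

*Proof.* (a) By Lemma 1 and Eqs. (7) and (10), the drift of $W$ is at least $p/4$ when $W<\kappa/2$. Apply Lemma 2(a) to $X=\kappa/2-W$. Equation (8) gives the first claim. Equation (9) gives $\Pr(W_t\le\kappa/4)\le c'p^{-2}\mathrm e^{-cp\kappa}\to0$, and hence the second.

(b) The function $f(k)=G(k)/q-1+\Lambda k/n$ is convex on $\{0,\dots,n\}$. Put $d=2^{-\tau-1}p$ and $\eta_0=1/(4\Lambda)$. Since $G(2\kappa)\le q-2^{-\tau}p$ and $\kappa/n=o(p)$, we have $f(2\kappa)\le-d$. Also $f(\lfloor\eta_0n\rfloor)\to-3/4$. The drift of $W$ is thus at most $-d$ throughout $2\kappa\le M\le\eta_0n$.

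Let $X=W-2B\kappa$, and let $\sigma$ be the first time that $M>\eta_0n$. Because $ph\ge1-q$, we can choose $\eta$ so small that

$$X_0\le B\eta n\le\min\{\eta_0n/2,\ d\delta hn/2\}.$$

As $d=n^{-o(1)}$, Eq. (8) gives $\Pr(\sigma\le t)=o(1/n)$ in the stated range of $t$. Equation (9) and Jensen's inequality give

$$\mathbb E[\max(X_t,0);\,t\le\sigma]\le s^{-1}\ln(2+8B^2/d^2)=O(\kappa).$$

Together with $M\le n$, these bounds prove (b).

(c) From each state $j\ge1$, some move reduces the distance to $0$ in the transition graph of $\Pi^0$. It has probability at least $c$ while $M=o(n)$. Drawing rank one and making such a move has probability at least $c/Z$, and at most $\alpha M_0$ such steps are needed. ∎

These bounds match, so every such model has a sharp threshold on the scale $1/\ln\ln n$.

**Theorem 2.** *Let $\tau=1+u/\ln\ln n$ with $u>0$ fixed. Start with $\sqrt n\le M_0\le\eta n$, where $\eta$ is a sufficiently small constant. If $u<\lambda$, then w.h.p. $t_{\rm gs}$ exceeds any fixed power of $n$. If $u>\lambda$, then w.h.p. $t_{\rm gs}\le n^{1+o(1)}$.*

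*Proof.* Here $\kappa\asymp(\ln n)^{\lambda/u}$ and $Z=O(\ln\ln n)$. For $u<\lambda$ we have $p\kappa\gg\ln n$, and Eq. (11) applies.

For $u>\lambda$, consider a block of $2\lceil hn\rceil=n^{1+o(1)}$ updates that begins with $M\le\eta n$. By parts (b) and (c) and Markov's inequality, it visits the ground state with probability at least $\pi=n^{-o(1)}$. It ends with $M>\eta n$ with probability $O(\kappa/n)$. Hence $\lceil\pi^{-1}\ln n\rceil$ blocks suffice w.h.p. ∎

### B. Flow with a jam

The jamming model [4] has three states and a threshold $0<\theta<1$. Write $L=n_1$ and $N=n_2$, so that $M=L+N$ and $M/(2n)\le e\le M/n$. States $0$, $1$ and $2$ are selected with probabilities

$$Q_0=G(M),\qquad Q_1=G(N)-G(M),\qquad Q_2=1-G(N).\tag{12}$$

A selected variable in state $0$ or $1$ moves to either of the other two states with probability $1/2$. A selected variable in state $2$ moves to state $1$ with probability $r=\max\{\theta-L/n,0\}$, and otherwise stays. (The positive part makes the rate of Ref. [4] a probability.) Thus

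$$\mathbb E_t\Delta M=\tfrac32G(M)-\tfrac12G(N),\qquad\mathbb E_t\Delta N=(\tfrac12+r)\,G(N)-r.\tag{13}$$

The passage times are $H_1=2+1/\theta$ and $H_2=2+2/\theta$, so

$$\frac1q=\mathrm e^\lambda=3+\frac3{2\theta}.\tag{14}$$

As in Ref. [4], $\langle\cdot\rangle$ averages over the dynamics and over uniformly distributed initial occupation numbers.

In a jam $N\approx M-\theta n$. By Eq. (13), it drains only if $G$ falls by more than a factor of three across $\theta n$ ranks. With $g$ from Eq. (5), we therefore define

$$\Gamma(\tau_0)=\max_{0<x\le1-\theta}\frac{g(x+\theta)}{g(x)},\qquad\tau_c=\inf\{\tau_0\ge1:\Gamma(\tau_0)<\tfrac13\}.\tag{15}$$

The ratio tends to zero at both ends of the interval. In between, it is continuous and strictly decreasing in $\tau_0$, by the argument of Lemma 1(a). Hence $\Gamma$ is strictly decreasing.

The condition $\Gamma(1)<1/3$ says that $(x+\theta)^3>x$ on the whole interval. This is equivalent to

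$$\theta>\theta_c=\max_{0<x<1}\,(x^{1/3}-x)=\frac2{3\sqrt3}=0.3849\ldots,$$

which identifies the numerical value noted in Ref. [4]. It follows that $\tau_c=1$ for $\theta\ge\theta_c$, and $\tau_c>1$ for $\theta<\theta_c$.

For $\epsilon>0$, the condition $\Gamma(1+\epsilon)<1/3$ reads $1+2x^\epsilon>3(1+\theta/x)^{-\epsilon}$ on the same interval. It holds once $(1-\theta)^{-\epsilon}\ge3$. If $\epsilon=u/\theta$ with $0<u<\ln3$, it fails for small $\theta$ at any fixed $x\in(u/\ln3,1)$. So $\tau_c$ is finite, and $\tau_c\sim(\ln3)/\theta$ as $\theta\to0$.

Our first estimate holds for an arbitrary rank distribution.

**Lemma 3.** *Let $L_0\le\theta n$, $M_0\ge m$ and $\ell>0$. Put $y=m-\ell-\theta n-1$, and let $\sigma$ be the first time that $M\le m-\ell$.*

(a) *We have $\Pr(\sigma\le t)\le tG(y)/(2\ell)$.*

(b) *If $G(y)\le(3-\beta)G(m)$ with $0<\beta\le1$, then $\Pr(\sigma\le t)\le(1+2t)(1+\beta/2)^{-\ell}$.*

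*Proof.* Initially $N\ge m-\theta n$, and $N$ can decrease only when $N>M-\theta n$. So $N\ge y$ before $\sigma$, and $M$ steps down with probability at most $G(y)/2$. Markov's inequality for the number of such steps gives (a).

In (b), while $M<m$, a step up has probability at least $G(m)$, and a step down has probability at most $(1-\beta/2)G(m)$. Apply Lemma 2(b) to $m-M$. ∎

Take $m=(2+\theta)n/3$ and $\ell=(1-\theta)n/3$. A positive fraction of the initial conditions satisfies the hypotheses. Part (a) and Lemma 1 then show, for any sequence $\tau_1$ with a limit in $[1,\infty)$, that

$$\Pr\big(M_t>\theta n\text{ for all }t\le c\,n\,h(\tau_1)\big)\ge c\qquad\text{for all }\tau\ge\tau_1.\tag{16}$$

To locate the optimum we need the exact duration of the jam. For $\Gamma(\tau_0)<1/3$, put

$$v(x)=\tfrac12\left[g(x-\theta)-3g(x)\right]>0\quad(\theta<x\le1),\qquad C=\int_\theta^1\frac{dx}{v(x)}.\tag{17}$$

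At $\tau_0=1$ this is the integral that Ref. [4] obtains from the averaged equations,

$$C=\int_0^{1-\theta}\frac{2\,dx}{\ln[(x+\theta)^3/x]}.\tag{18}$$

**Proposition 2.** *Let $\tau\to\tau_0\in[1,\infty)$ with $\Gamma(\tau_0)<1/3$, and let $\delta,\eta>0$.*

(a) *From any start, $M\le\eta n$ occurs within $(C+\delta)hn$ updates, with probability $1-O(\mathrm e^{-cn})$.*

(b) *There is $\zeta>0$ such that, if $L_0\le\theta n$ and $M_0\ge(1-\zeta)n$, then w.h.p. $M_t>\theta n$ for all $t\le(C-\delta)hn$.*

*Proof.* (a) Extend $1/v$ continuously by zero to $[0,\theta]$. Choose a smooth function $w>1/v$ on $[0,1]$ with $\int_0^1w\le C+\delta/2$. We claim that, for some $\zeta>0$ and all large $n$,

$$\tfrac12w(M/n)\,h\left[(1-\zeta)G(N)-3G(M)\right]\ge1+\zeta\tag{19}$$

whenever $M\ge\eta n$ and $L\ge(\theta-\zeta)n$.

Otherwise there is a violating sequence with $\zeta\to0$, $n\to\infty$ and $(M,N)/n\to(x,y)$, where $x\ge\eta$ and $y\le x-\theta$. If $y=0$, the left side diverges by Eq. (5). If $y>0$, its limit is at least $w(x)v(x)>1$. Both cases are contradictions.

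For a constant $b$ to be chosen, let

$$V=h\sum_{k=1}^Mw(k/n)+bN.$$

The transition rules give, uniformly over all states,

$$\mathbb E_t\Delta V\le\tfrac12w(M/n)\,h\left[3G(M)-(1-o(1))G(N)\right]-br,$$

$$\mathbb E_t(\Delta V)^2\le(h\max w+b)^2G(N)+b^2.$$

For a small fixed $s>0$, it follows that

$$\mathbb E_t\Delta V+\frac sh\,\mathbb E_t(\Delta V)^2\le\tfrac12w(M/n)\,h\left[3G(M)-(1-\zeta)G(N)\right]-br+o(1).$$

We check that the right side is at most $-1$ whenever $M\ge\eta n$. If $L\ge(\theta-\zeta)n$, this follows from Eq. (19). Otherwise $r>\zeta$, and it suffices to take $b\zeta=\frac32g(\eta)\max w+2$.

Decreasing $s$ if necessary, we have $s|\Delta V|/h\le1$. Hence $\exp[s(V_t+t)/h]$ is a supermartingale until $M\le\eta n$. Since $V\ge0$, the probability that this has not occurred by time $t$ is at most $\exp[s(V_0-t)/h]$. Finally, $V_0\le(C+\delta/2+o(1))hn$.

(b) When $L>\theta n$, we have $r=0$, and Eq. (19) with $\eta=\theta$ gives $Q_1\ge2Q_0$. There $L$ steps up with probability $Q_0/2$ and down with probability $Q_1$. By Lemma 2(b), for any fixed $\zeta>0$, w.h.p. $L<(\theta+\zeta)n$ throughout the first $Chn$ updates.

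Put $v_\zeta(x)=\frac12[g(x-\theta-\zeta)-3g(x)]$, which is smooth and positive on $[\theta+2\zeta,1]$, and let

$$\tilde V=h\sum_{(\theta+2\zeta)n<k\le M}\frac1{v_\zeta(k/n)}.$$

Stop the process when $\tilde V=0$ or $L\ge(\theta+\zeta)n$. Until then $N>M-(\theta+\zeta)n>\zeta n$, so Eqs. (5) and (13) give

$$\mathbb E_t\Delta\tilde V\ge-1-o(1),\qquad\mathbb E_t(\Delta\tilde V)^2=O(h).$$

Over $Chn$ steps, the martingale part of $\tilde V$ has variance $O(h^2n)$. By Doob's inequality, w.h.p. $\tilde V_t\ge\tilde V_0-t-o(hn)$ throughout. Also

$$\frac{\tilde V_0}{hn}\ge\int_{\theta+2\zeta}^{1-\zeta}\frac{dx}{v_\zeta(x)}-o(1),$$

and the integral increases to $C$ as $\zeta\to0$. For small $\zeta$, therefore, $\tilde V$ stays positive up to time $(C-\delta)hn$ w.h.p. ∎

Under the same hypotheses, we can apply Proposition 1(b) at the first time that $M\le\eta n$. From any start, this yields

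$$\mathbb EM_t=O(\kappa)\qquad\text{for }(C+\delta)hn\le t\le\mathrm e^{\sqrt n}.\tag{20}$$

### C. Optimal τ at fixed runtime

Let $\tau_{\rm opt}$ minimize $\langle e\rangle$ at time $t_{\max}=an$ over all $\tau\in[0,\infty]$, and let $e_{\min}$ be the minimum. Put

$$A=\frac a{\ln n},\qquad\gamma(z)=\frac1z\ln\left[1+q(\mathrm e^z-1)\right],\qquad\gamma(0)=q.$$

**Theorem 3.** *Let $\theta>\theta_c$, $a\to\infty$ and $a=n^{o(1)}$. Take $q$, $\lambda$ and $C$ from Eqs. (14) and (18).*

(i) *If $A\to0$, then $1-\tau_{\rm opt}\sim C/a$ and $\ln e_{\min}\sim(a/C)\ln(1-q)$.*

(ii) *If $A\to A_0\in(0,\infty)$, then $(\tau_{\rm opt}-1)\ln n\to z$ and $e_{\min}=n^{-\gamma(z)+o(1)}$, where $(\mathrm e^z-1)/z=A_0/C$.*

(iii) *If $A\to\infty$, then $\tau_{\rm opt}-1\sim\ln A/\ln n$ and $\ln(ne_{\min})\sim\lambda\ln n/\ln A$. If also $\ln A=o(\sqrt{\ln n})$, then*

$$(\tau_{\rm opt}-1)\ln n=\ln A+\ln\ln A-\ln C+o(1).$$

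*Proof.* For fixed $u>0$, define $\tau_u$ by $Ch(\tau_u)=ua$. Then $\tau_u\to1$, because $h$ is bounded for fixed $\tau<1$ and is always at least $n^{\tau-1}$. Take $u<1<u'$.

At $\tau_u$, Eq. (20) gives $\langle e\rangle=O(\kappa(\tau_u)/n)\to0$. For $\tau\ge\tau_{u'}$, in contrast, $\langle e\rangle$ is bounded away from zero. Indeed, Proposition 2(b) applies along subsequences with $\tau\to1$, and Eq. (16) applies along those with $\tau\ge\tau_1>1$. Together with Eq. (11), this gives

$$\tau_{\rm opt}<\tau_{u'},\qquad c\,\kappa(\tau_{u'})\le ne_{\min}\le c'\kappa(\tau_u).\tag{21}$$

Equation (11) also shows that, for large $n$,

$$\tau_{\rm opt}>\tau'\quad\text{whenever }\tau'\to1\text{ and }\kappa(\tau')/\kappa(\tau_u)\to\infty.\tag{22}$$

Write $\tau_u=1+z_u/\ln n$. By Eq. (6),

$$\frac{\mathrm e^{z_u}-1}{z_u}\sim\frac{uA}C,\qquad\ln\frac n{\kappa(\tau_u)}=\gamma(z_u)\ln n+O(1).$$

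The function $\gamma$ is strictly increasing, since $z\gamma(z)$ is strictly convex and vanishes at zero.

In case (i), $z_u\sim-C/(uA)$ and $\gamma(z_u)\ln n\sim-(ua/C)\ln(1-q)$. In case (ii), $z_u$ converges to a continuous, strictly increasing function of $u$. In both cases Eq. (22) holds with $\tau'=\tau_{u^2}$, and the claims follow on letting $u,u'\to1$.

In case (iii), $z_u=\ln A+\ln\ln A+\ln(u/C)+o(1)$, and $1-\gamma(z)\sim\lambda/z$ for large $z$. So $\ln\kappa(\tau_u)\sim\lambda\ln n/\ln A\to\infty$, and Eq. (22) holds with $\tau'=1+u\ln A/\ln n$. This proves the first two claims. Finally, $\gamma'(z)\sim\lambda/z^2$. If $\ln A=o(\sqrt{\ln n})$, Eq. (22) therefore holds with $\tau'=\tau_{u^2}$, which gives the refinement. ∎

Case (iii) establishes Eq. (1). Cases (i) and (ii) describe the shorter runs that it does not cover. In particular, the optimal exponent lies below one when $A_0<C$.

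### D. Optimal τ for reaching the ground state

In all three regimes, the mean number of remaining defects diverges. We now ask for the ground state itself. Let $\tau_{\rm gs}$ minimize $\langle t_{\rm gs}\rangle$, and let $t_{\min}$ be the minimum.

**Theorem 4.**

(i) *If $\theta>\theta_c$, then both $\tau_{\rm gs}$ and $\ln t_{\min}/\ln n$ have the form*

$$1+\frac{\ln\left(3+\frac3{2\theta}\right)}{\ln\ln n+O(\ln\ln\ln n)}.$$

(ii) *For every $\theta$ and every fixed $\tau>\tau_c$, we have $\langle t_{\rm gs}\rangle\asymp n^\tau$.*

(iii) *If $\theta<\theta_c$ and $1\le\tau_1<\tau_c$, then $\langle e\rangle\ge c$ for all $t\le\mathrm e^{cn}$, and $\langle t_{\rm gs}\rangle\ge\mathrm e^{cn}$. Both bounds hold uniformly in $0\le\tau\le\tau_1$.*

(iv) *If $\theta\le\theta_c$, then $\tau_{\rm gs}\to\tau_c$ and $t_{\min}=n^{\tau_c+o(1)}$.*

*Proof.* Under the hypotheses of Proposition 2, Eq. (20) shows that $M=O(\kappa)$ after $O(hn)$ updates, with probability at least $1/2$ from any start. Proposition 1(c) and repetition give

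$$\mathbb E\,t_{\rm gs}\le c'hn\,(c'Z)^{c'\kappa}.\tag{23}$$

Equations (16) and (23) prove (ii).

For (i), write $l_2=\ln\ln n$, $l_3=\ln l_2$ and $\epsilon_\pm=\lambda/(l_2\mp3l_3)$. At $\epsilon_+$ we have $\kappa\asymp l_2^{-3}\ln n$ and $Z=O(l_2)$. Hence Eq. (23) gives

$$t_{\min}\le n^{1+\epsilon_++o(l_2^{-2})}.$$

At $\epsilon_-$ we have $p\kappa\ge c\,l_2^2\ln n$. By Eq. (11), the mean time is superpolynomial for all $\tau\le1+\epsilon_-$, so $\tau_{\rm gs}>1+\epsilon_-$.

Now apply Eq. (16) twice. With $\tau_1=1+\epsilon_-$ it gives $t_{\min}\ge cn^{1+\epsilon_-}$. With $\tau_1=1+\epsilon_++l_2^{-2}$ it gives $\tau_{\rm gs}<\tau_1$. This proves (i).

In (iii), $\Gamma(\tau_1)>1/3$, so $g(x)<3g(x+\theta)$ for some $x\in(0,1-\theta)$. Take $m=(x+\theta)n$ and $\ell=\zeta n$. For small $\zeta,\beta>0$ and large $n$, the hypothesis of Lemma 3(b) holds at $\tau_1$. By Lemma 1(a), it then holds at every smaller exponent. Thus a positive fraction of the runs keeps $M>m-\ell$ for an exponentially long time.

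For $\theta<\theta_c$, part (iv) follows from (ii), (iii) and Eq. (16). For $\theta=\theta_c$, replace (iii) by Eq. (11) at $\tau=1$. ∎

Part (iii) and Eq. (16) also settle the fixed-runtime question below $\theta_c$. If $t_{\max}\le n^{\tau_c-\delta}$, no choice of $\tau$ makes $\langle e\rangle$ tend to zero.

### E. Beyond the power law

By Eqs. (11) and (16), no power law reaches the ground state in linear mean time. A single exponent has to set both the weight of the worst ranks and the decay of the tail. We can separate the two by mixing greedy updates with a weak exponential tail. For $0<\vartheta<1$, let

$$G(k)=\xi\left(\mathrm e^{-\mu k/n}-\mathrm e^{-\mu}\right)\quad(1\le k\le n),\qquad\xi=\frac{\vartheta^3}{120},\quad\mu=\Big(1+\frac1\vartheta\Big)\ln(3+\vartheta).\tag{24}$$

This defines a non-increasing, time-independent distribution with $P(1)\ge1-\xi$.

**Theorem 5.**

(i) *If $\vartheta\le\theta$, then EO with Eq. (24) satisfies, for every $n$ and every start,*

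$$\mathbb E\,t_{\rm gs}\le6000\,\vartheta^{-4}\,3^{1/\vartheta}\,n.$$

(ii) *There is an absolute constant $c>0$ such that, for each $\theta$ and all large $n$, every time-independent rank distribution has*

$$\langle t_{\rm gs}\rangle\ge c\,\theta^4\,3^{1/\theta}\,n.$$

*Proof.* (i) Put $b=\vartheta/24$, $\theta'=\vartheta/(1+\vartheta)$ and $V=M+bN$. By Eq. (13),

$$\mathbb E_t\Delta V\le\tfrac32G(M)-\tfrac12(1-3b)G(N)-br.$$

If $L\ge\theta'n$, then $G(M)\le G(N)/(3+\vartheta)$ and $G(N)\ge2\xi\mathrm e^{-\mu}$. The drift is then at most $-\vartheta G(N)/16\le-\vartheta\xi\mathrm e^{-\mu}/8$.

If $L<\theta'n$ and $M\ge1$, then $r\ge\vartheta^2/2$ and $G(M)\le\xi$. The drift is then at most $\frac32\xi-\vartheta^3/48=-\xi$.

Optional stopping gives $\mathbb E\,t_{\rm gs}\le8\mathrm e^\mu V_0/(\vartheta\xi)$. The claim follows from $V_0\le25n/24$ and $\mathrm e^\mu\le6\cdot3^{1/\vartheta}$.

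(ii) For $\theta>1/4$, it suffices that $t_{\rm gs}\ge M_0$. Let $\theta\le1/4$. We may assume that $\langle t_{\rm gs}\rangle\le n^2$.

The initial conditions with $L_0\le\theta n$ and $M_0\ge(1-\theta)n$ have probability at least $\theta^2$. Put $\ell=\theta^2n$ and $D=\ell+\theta n+1$. Lemma 3(b) with $\beta=\theta$ would make $\langle t_{\rm gs}\rangle$ exponentially large unless

$$G(m)<\frac{G(m-D)}{3-\theta}\qquad\text{for all }D\le m\le(1-\theta)n.$$

Iterate this inequality from $y=(1-\theta)n-D$. Since $\lfloor y/D\rfloor\ge1/\theta-4$ for large $n$, we obtain

$$G(y)\le(3-\theta)^{4-1/\theta}\le122\cdot3^{-1/\theta}.$$

By Lemma 3(a) with $m=(1-\theta)n$, each of these initial conditions has $t_{\rm gs}\ge3^{1/\theta}\ell/122$ with probability at least $1/2$. ∎

For small $\theta$, the best power law needs $n^{(1+o(1))(\ln3)/\theta}$ updates. Equation (24) with $\vartheta=\theta$ needs only $3^{1/\theta}\theta^{-O(1)}n$, and no fixed distribution improves the exponential factor.

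The threshold need not be known. Given any $\omega_n\to\infty$, letting $\vartheta\to0$ slowly enough produces one sequence of distributions with mean time $O(n\omega_n)$ for every $\theta$.

## IV. Conclusion

We have determined the optimal exponent of EO in the jamming model for two objectives. Above $\theta_c$, the energy after a near-linear run is lowest at the ergodic edge, as Refs. [3,4] anticipated, and Theorem 3 gives that energy. Reaching the ground state fastest requires the exponent in Eq. (2), whose coefficient is the logarithm of the mean return time of a single variable. Below $\theta_c$, the fastest exponent stays bounded away from one. For every threshold, the distribution in Eq. (24) is asymptotically faster than all power laws, so scale-free selection is not essential for resolving this jam.

These statements have limits. They are asymptotic, and $\kappa$ grows slowly: for a trivalent spin glass with $n=1000$ and $\tau=1.15$, the expression in Eq. (6) is only about three. Theorem 1 is thus compatible with the success of EO at such sizes. It gives a necessary condition on $\tau$, and does not cover EO followed by a separate greedy descent. Theorem 3 concerns the energy at the last update. When $a$ is a power of $n$ and $\theta>\theta_c$, Eq. (20) makes that energy $O(1/n)$ over a whole interval of exponents, and we have not located its minimum there. Finally, the lower bound in Theorem 5 does not apply to time-dependent schedules [6], or to Metropolis dynamics, which does not jam in this model [4]. Whether distributions like Eq. (24) also help on frustrated instances remains open.
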